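\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\newcommand{\FF}{\mathfrak F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Pol}{Pol}

\begin{document}
\title{THE FINITE BASIS PROBLEM IS DECIDABLE\\ FOR FINITE SIMPLE SEMIGROUPS\\ AND THEIR NILPOTENT EXTENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that decides whether a finite simple semigroup has a finite basis of identities, and finds such a basis when there is one. It applies to every finite semigroup that does not contain the two-element semilattice, and to every finite group with distinguished elements.
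\end{abstract}

\section{Introduction}

A semigroup is \emph{simple} if it has no proper ideals. Sushkevich showed that a finite simple semigroup is assembled from a finite group and a matrix over this group, and Rees extended the construction to completely 0-simple semigroups (see \cite{CP}). Kublanovsky \cite{Kub} studied the resulting varieties algorithmically. Using forbidden semigroups, he showed how to decide whether a finite system of identities defines a Rees--Sushkevich variety, and whether this variety is generated by completely 0-simple semigroups.

We go in the opposite direction, from the semigroup to its identities: given a finite semigroup, does it have a finite identity basis?

This is the semigroup case of Tarski's finite basis problem. For arbitrary finite algebras McKenzie \cite{McK} proved the problem undecidable. For finite semigroups it is recorded as open in \cite{Lyapin,Araujo}; see \cite{SV} for its history. Every finite group is finitely based (Oates and Powell \cite{OP}), and so is every finite orthodox union of groups (Rasin \cite{Rasin}). On the other hand, Bryant \cite{Bryant} found a finite group with one distinguished element that has no finite basis. Mashevitzky \cite{Mash} gave a finite simple semigroup with no finite basis, and Ka\v{d}ourek \cite{Kad} later supplied a corrected proof that such semigroups exist. Thus both answers occur for finite simple semigroups. To our knowledge no algorithm separating them was known, even for groups with one distinguished element.

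\begin{theorem}\label{t1}
There is an algorithm which, given a finite semigroup $S$ that does not contain the two-element semilattice, decides whether $S$ is finitely based and, if it is, writes down a finite identity basis of $S$.
\end{theorem}

The semigroups in Theorem \ref{t1} are the finite Archimedean semigroups, that is, the finite nilpotent extensions of simple semigroups. By \cite[Theorem 3]{Kub}, the unions of groups that lie in Rees--Sushkevich varieties are the normal bands of groups of bounded exponent. We obtain the following.

\begin{corollary}\label{c1}
The finite basis problem is decidable for finite simple semigroups and, more generally, for finite normal bands of groups.
\end{corollary}

We deduce Theorem \ref{t1} from a theorem on groups.

\begin{definition}
A \emph{parametrized group} $\bA=(G,I;P_1,\dots,P_l)$ consists of a group $G$, a nonempty set $I$, and arbitrary maps $P_s:I^{r_s}\to G$, where $r_s\ge0$.
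\end{definition}

\begin{theorem}\label{t2}
There is an algorithm which decides whether the laws of a finite parametrized group have a finite basis and, if they do, writes one down.
\end{theorem}

Taking all $r_s=0$ gives:

\begin{corollary}
The finite basis problem is decidable for finite groups with distinguished elements.
\end{corollary}

The proof of Theorem \ref{t2} has three parts. First, a uniform vanishing theorem for the cohomology of subgroups of direct powers of $G$ makes the problem linear. For each prime $p$ dividing $|G|$ one has to decide whether a certain family of $\mathbb F_p$-spaces of functions is finitely generated under substitution (Proposition \ref{plin}). Second, these families are computable in a strong sense (Proposition \ref{peff}). Third, finite generation fails exactly when some quotient has a growth rate exceeding an integer that we call its rank (Propositions \ref{pupper} and \ref{plower}). We obtain no bound on the running time.

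Several tools are borrowed. The commutator laws of Lemma \ref{lchief} are of the kind used by Kov\'acs and Newman \cite{KN} in their proof of the Oates--Powell theorem. Our families of functions are clonoids in the sense of Aichinger and Mayr \cite{AM}; finite generation of clonoids between modules of coprime orders is studied in \cite{MW,FKR}. Lemma \ref{lgb} is an effective form of the Gr\"obner theory of Sam and Snowden \cite{SS}, and the ordering of words used there also appears in \cite{AMM}. The proof of Proposition \ref{plower} uses a coloured version of the cross effects of Eilenberg and Mac Lane \cite{EM}.

\section{Notation and terminology}

We write $[n]=\{1,\dots,n\}$ and $k=\mathbb F_p$, where $p$ is a prime. Modules over finite groups are finite-dimensional over $k$. The augmentation ideal of a group algebra $k\Pi$ is $J(\Pi)$. Functions from a group to a vector space are extended linearly to the group algebra. Commutators are left-normed.

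For a parametrized group $\bA=(G,I;P_1,\dots,P_l)$ put $A=G\times I$; we write $G_A$ for $G$ when necessary. In any one argument all parametrized groups have the same arities $r_1,\dots,r_l$. Direct products are taken componentwise.

Let $X$ be a finite nonempty set of \emph{variables}. Each $j\in X$ has a group letter $x_j$ and an index letter $i_j$. Let $\FF(X)$ be the free group on the letters $x_j$ and the formal expressions $P_s(i_{j_1},\dots,i_{j_{r_s}})$. Its number of free generators is polynomial in $|X|$. A \emph{point} $a\in A^X$ gives an evaluation homomorphism $\FF(X)\to G$, $f\mapsto f(a)$. The words that are trivial at all points are the \emph{laws} of $\bA$. They form a normal subgroup $K(X)$, and
$$H(X)=\FF(X)/K(X)\le G^{A^X}.$$
We abbreviate $\FF([n])$ to $\FF(n)$, and similarly elsewhere.

A \emph{term} over $X'$ is a pair $(h,i_j)$ with $h\in\FF(X')$ and $j\in X'$. A \emph{substitution} $\sigma$ from $X$ to $X'$ assigns a term over $X'$ to each variable of $X$. It induces a homomorphism $\FF(X)\to\FF(X')$ and a map $a\mapsto a\sigma$ from $A^{X'}$ to $A^X$, with $(\sigma f)(a)=f(a\sigma)$. Maps $X\to X'$ are regarded as substitutions. Let $K_m(X)$ be the normal closure in $\FF(X)$ of all substitution instances of $K(m)$. It consists of the consequences of the laws in $m$ variables. If $\bA$ is finite, a finite generating set of $K(m)$ can be computed. Thus $\bA$ is finitely based exactly when $K=K_m$ for some $m$.

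Let $N$ be a normal subgroup of finite index in $\FF(X)$. Call two index letters equivalent if replacing one by the other in a single argument of any expression $P_s(\dots)$ never changes that expression modulo $N$. The group $\FF(X)/N$ and the set of equivalence classes form a parametrized group $\bQ_N$. It has a canonical point, and evaluation at this point has kernel $N$. Put $\rk N=|Q_N|$. A nonempty set $Z\subseteq X$ \emph{generates} $\bQ_N$ if every element of $Q_N$ is the value of a term over $Z$. We shall use three facts.
\begin{enumerate}
\item[(R1)] If $N'$ is properly contained in $N$, then $\rk N'>\rk N$.
\item[(R2)] We have $\rk(N\cap\FF(Z))\le\rk N$, with equality exactly when $Z$ generates $\bQ_N$. In that case $\bQ_{N\cap\FF(Z)}=\bQ_N$.
\item[(R3)] Some set of at most $\rk N$ variables generates $\bQ_N$.
\end{enumerate}
The first is clear. For the second, $\bQ_{N\cap\FF(Z)}$ is a quotient of the part of $\bQ_N$ generated by $Z$. For the third, keep one variable for each value taken by the canonical point.

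Let $\bB$ be a finite parametrized group and $U$ a finite-dimensional $k$-space. A \emph{linear clonoid} over $\bB$ is a family of subspaces of the spaces $U^{B^X}$ that is closed under substitutions, where $(\sigma f)(b)=f(b\sigma)$. A \emph{$\bB$-system} is the quotient of a linear clonoid by a smaller one. For a $\bB$-system $F$, let $F_m(X)$ be the span of all substitution instances of $F(m)$. We call $F$ \emph{finitely generated} if $F=F_m$ for some $m$. Its \emph{growth rate} is
$$\gr F=\limsup_{n\to\infty}\,(\dim F(n))^{1/n}.$$

For disjoint nonempty $X$ and $Y$, an element $g=(g_y)$ of the direct power $\FF(X)^Y$ acts on $F(X\sqcup Y)$ by the substitution $x_y\mapsto x_yg_y$ ($y\in Y$), which fixes all other letters. This makes $F(X\sqcup Y)$ a left module over the finite group $H(X)^Y$, where $H$ now refers to $\bB$. For a simple module $M$ over this group, let $N(M)$ be the group of all $h\in\FF(X)$ that act trivially on $M$ when placed in any one coordinate $y\in Y$. The \emph{rank} of $F$ is
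$$\rk F=\max\rk N(M),$$
taken over all $X$, $Y$ and all composition factors $M$ of $F(X\sqcup Y)$. We put $\rk 0=0$. Note that
\begin{equation}\label{esum}
U^{B^{X\sqcup Y}}=\bigoplus_{b\in B^X}U^{B^Y},
\end{equation}
and that the action on the summand $b$ factors through evaluation at $b$. Hence $\rk F\le|B|$.

For example, let $G_B$ have order $2$, let $|I|=1$, and let $F$ consist of all $k$-valued functions. Then $\gr F=2$. For odd $p$ we have $\rk F=2$, and $F$ is finitely generated because characters span it. For $p=2$ we have $\rk F=1$, and $F$ is not finitely generated because substitutions do not raise the degree of a polynomial.

\section{Auxiliary statements}

\paragraph{From semigroups to parametrized groups.}
Let $S$ be a finite semigroup that does not contain the two-element semilattice. Every idempotent lies above an idempotent of the minimal ideal, so all idempotents lie in that ideal. Hence the minimal ideal is $S^d$, where $d=|S|$. Choose $e>d$ such that all $e$th powers in $S$ are idempotent. Writing $w=t_1\cdots t_d$, we have in $S$ the identities
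\begin{equation}\label{earch}
w^{e+1}=w,\qquad (wyw)^e=w^e,\qquad z^{2e}=z^e.
\end{equation}
In any semigroup $T$ satisfying \eqref{earch}, the ideal $T^d$ is completely simple, and $ETE$ is a group of exponent dividing $e$ for each idempotent $E$. Define
$$\bA_{T,E}=(ETE,\,T;\,P_1,\dots,P_{d+1}),\qquad P_r(t_1,\dots,t_r)=Et_1\cdots t_rE.$$

\begin{proposition}\label{psemi}
Let $\bA$ be the direct product of the $\bA_{S,E}$ over all idempotents $E$ of $S$. Then $S$ is finitely based if and only if $\bA$ is. If $K=K_m$, then the identities of $S$ in at most $2m+2d$ variables form a basis of $S$.
\end{proposition}
\begin{proof}
For $f\in\FF(n)$ form a semigroup word $f^\sharp$ as follows. Replace $x_j$ by $z^ey_jz^e$, replace $P_r(i_{j_1},\dots,i_{j_r})$ by $z^et_{j_1}\cdots t_{j_r}z^e$, and replace inverses by $(e-1)$th powers; put $1^\sharp=z^e$. Then $f$ is a law of all the $\bA_{T,E}$ if and only if $T$ satisfies $f^\sharp=z^e$.

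In the other direction, a \emph{mixed word} is a string whose entries are index letters and elements of $\FF(X)$. We call the latter \emph{group entries}. To a mixed word $u$ we assign $\langle u\rangle\in\FF(X)$. The empty word goes to $1$, and a string $u$ of $r\le d+1$ index letters goes to $P_r(u)$. For longer strings of index letters use the recursion $\langle aci\rangle=\langle ac\rangle\langle c\rangle^{-1}\langle ci\rangle$, where $|c|=d$ and $i$ is a letter. By induction on $|b|$,
\begin{equation}\label{ewin}
\langle acb\rangle=\langle ac\rangle\langle c\rangle^{-1}\langle cb\rangle
\end{equation}
for all strings $a,c,b$ of index letters with $|c|=d$. Finally put
$$\langle u_0g_1u_1\cdots g_qu_q\rangle=\langle u_0\rangle g_1\langle u_1\rangle\cdots g_q\langle u_q\rangle,$$
where the $g_\nu$ are the group entries. For $c\in T^d$ we have $c(EcE)^{-1}c=c$, with the inverse taken in $ETE$. Therefore the value of $\langle u\rangle$ at any point of $\bA_{T,E}$ is the value of $EuE$.

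\textbf{Sufficiency.} Let $K=K_m$, and let $T$ satisfy the identities of $S$ in at most $2m+2d$ variables. These include \eqref{earch} and the identities $f^\sharp=z^e$ with $f\in K(m)$. So each $\bA_{T,E}$ satisfies all laws of $\bA$.

Let $u=v$ hold in $S$. If both sides are shorter than $d$, it holds in $T$. If only $u$ is shorter than $d$, then $u=u^{e+1}$ holds in $S$ and in $T$. We may therefore assume $|u|,|v|\ge d$. Let $u_0,v_0$ be the prefixes and $u_1,v_1$ the suffixes of length $d$. The identities $u_0^ev_0=v_0$ and $v_1u_1^e=v_1$ hold in $S$, hence in $T$. So under any evaluation in $T$, the words $u$ and $v$ take values in the same $\mathcal H$-class of $T^d$. Also $\langle u\rangle\langle v\rangle^{-1}$ is a law of $\bA$, whence $EuE=EvE$. The map $t\mapsto EtE$ is injective on each $\mathcal H$-class of $T^d$, so $u=v$ holds in $T$.

\textbf{Necessity.} Call nonempty mixed words $c,c'$ \emph{interchangeable} if $\langle acb\rangle=\langle ac'b\rangle$ for all mixed words $a,b$. Let $c$ be a string of at least $d$ index letters, with prefix $c_0$ and suffix $c_1$ of length $d$. By \eqref{ewin}, $c$ is interchangeable with $c_0gc_1$, where $g=\langle c_0\rangle^{-1}\langle c\rangle\langle c_1\rangle^{-1}$. A word that begins and ends with group entries is interchangeable with a single group entry. Hence every nonempty mixed word is interchangeable with a \emph{short} one, having at most $2d$ index letters and at most one group entry.

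Let $S$ have a basis $\Sigma$ in $q$ variables, and put $m=(2d+1)(q+2)$. Let $f\in K(n)$. In a derivation of $f^\sharp=z^e$ from $\Sigma$, replace $z$ and $y_j$ by the group entries $1$ and $x_j$, replace $t_j$ by $i_j$, and replace any other letter by $i_1$. We obtain a sequence of mixed words. Under $\langle\cdot\rangle$ the last goes to $1$. The first goes to $f$ modulo $K_m(n)$, since $x_1^e$ is a law.

Each step has the form $a\varphi(u)b\to a\varphi(v)b$, where $u=v$ or $v=u$ lies in $\Sigma$. Without changing the images of the two sides, we may assume that $a$, $b$ and the values of $\varphi$ on letters are short. Replace the group entry of each of these at most $q+2$ words by a new group letter. The resulting words $w_1,w_2$ have equal values in $S$, so $\langle w_1\rangle\langle w_2\rangle^{-1}$ is a law of $\bA$ in at most $m$ variables. Substituting back, we see that the step preserves the image modulo $K_m(n)$. Thus $f\in K_m(n)$.
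\end{proof}

\paragraph{Cohomology of subgroups of direct powers.}
We use the theory of Jennings, Lazard and Quillen \cite{Jen,Quillen}, \cite[Chapters 11--12]{DDMS} in the following form. For a finite $p$-group $\Delta$ put $\Delta_i=\Delta\cap(1+J(\Delta)^i)$. Then
$$\Delta_i=\prod_{jp^a\ge i}\gamma_j(\Delta)^{p^a},$$
and the quotients $\Delta_i/\Delta_{i+1}$ are elementary abelian. Lift a basis of each $\Delta_i/\Delta_{i+1}$ to $\Delta_i$, give the lifts weight $i$, and list them all in any order as $g_1,\dots,g_N$. Then the products $(g_1-1)^{n_1}\cdots(g_N-1)^{n_N}$ with $0\le n_j<p$ and total weight at least $d$ form a basis of $J(\Delta)^d$, for every $d\ge0$.

\begin{lemma}\label{lret}
Let $\Delta$ be a finite $p$-group such that the product of its class and its exponent is at most $s$, and let $D\le\Delta$. There is a homomorphism of left $kD$-modules $\theta:k\Delta\to kD$ that preserves the augmentation and maps $J(\Delta)^{sd}$ into $J(D)^d$ for every $d$.
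\end{lemma}
\begin{proof}
All weights are at most $s$. Begin the list with elements $g_1,\dots,g_a\in D$ that lift bases of the groups $(D\cap\Delta_i)\Delta_{i+1}/\Delta_{i+1}$. Since $p^a=|D|$, the basic products in these elements form a basis of $kD$. So $k\Delta=\bigoplus_\tau kD\,\tau$, where $\tau$ runs over the basic products in the remaining elements. Let $\theta$ take the coefficient of $\tau=1$. It remains to note that a product of weight at least $sd$ has at least $d$ factors.
\end{proof}

Let $G$ be a finite group, $\Omega$ a finite set and $H\le G^\Omega$. Let $\cO_c$ be the span of the functions $H\to k$ that depend on at most $c$ coordinates. It is a module under $(h\phi)(z)=\phi(h^{-1}z)$. Call a $kH$-module \emph{$c$-local} if its matrix coefficients lie in $\cO_c$. The module $\cO_c$ is $c$-local, and the tensor product of a $c$-local and a $c'$-local module is $(c+c')$-local. Put
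$$\ell=|G|^c,\qquad s=p|G|(|G|+\ell),\qquad c^*=c+2s^2.$$
The point of the next statement is that $c^*$ does not depend on $\Omega$ or $H$.

\begin{proposition}\label{ploc}
Every $c$-local module $W$ embeds in a $c^*$-local module $W'$ so that the induced maps $\mathrm H^j(H,W)\to\mathrm H^j(H,W')$ are zero for $j=1,2$.
\end{proposition}
\begin{proof}
Take $W'=W\otimes\cO_{2s^2}$ with the embedding $w\mapsto w\otimes1$. Let $D$ be a Sylow $p$-subgroup of $H$. Choose Sylow $p$-subgroups $D_\omega$ of $G$ with $D\le\Delta=\prod_{\omega\in\Omega}D_\omega$. For a finite $p$-group $\Pi$, let $\Pol_d(\Pi)$ be the module of functions $\Pi\to k$ that vanish on $J(\Pi)^d$.

The sums of functions of fewer than $d$ coordinates on $\Delta$ have the annihilator
$$\bigoplus_{\Omega'\subseteq\Omega,\ |\Omega'|\ge d}\ \bigotimes_{\omega\in\Omega'}J(D_\omega)\subseteq J(\Delta)^d.$$
So every element of $\Pol_d(\Delta)$ is such a sum. Since $D_\omega$ acts freely on $G$ from the left, there is a $D_\omega$-equivariant map $G\to D_\omega$. Together these maps give a coordinatewise $D$-equivariant map $\pi:H\to\Delta$. With $\theta$ from Lemma \ref{lret}, the rule $\phi\mapsto\phi\theta\pi$ is a $D$-homomorphism $\Pol_{2s}(D)\to\cO_{2s^2}$ that sends $1$ to $1$.

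Restriction to a Sylow $p$-subgroup is injective on cohomology with coefficients in $k$-spaces. It therefore suffices to prove that $\mathrm H^j(D,W)\to\mathrm H^j(D,W'')$ is zero, where $W''=W\otimes\Pol_{2s}(D)$. We view $W''$ as a space of functions $D\to W$ with the action $(g\beta)(z)=g\beta(g^{-1}z)$, and $W$ as the constant functions. Note that $J(D)^\ell W=0$, since the projection of $D$ to any $c$ coordinates has order at most $\ell$.

Let $j=1$ and let $a:D\to W$ be a cocycle. In a suitable extension of $k$ by $W$ we have $a(g)=gv-v$. So $a$ vanishes on $J(D)^{\ell+1}$, and $a\in W''$. The cocycle identity says that $a-ga$ is the constant function $a(g)$. Hence the cocycle becomes a coboundary in $W''$.

Let $j=2$ and let $1\to W\to T\to D\to1$ be an extension. Then $T$ has class at most $|G|+\ell$ and exponent at most $p|G|$. Lemma \ref{lret} gives $\theta':kT\to kW$. Let $\kappa:kW\to W$ be the linear extension of the identity map of $W$; it vanishes on $J(W)^2$. The function $u=\kappa\theta':T\to W$ vanishes on $J(T)^{2s}$ and satisfies $u(wt)=w+u(t)$ for $w\in W$. For $g\in T$ put
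$$b(g)(t)=u(t)-g\,u(g^{-1}t).$$
This function of $t$ is constant on the cosets of $W$ and vanishes on $J(T)^{2s}$, so it defines an element of $W''$. The map $b:T\to W''$ is a cocycle, and $b(w)=w$ for $w\in W$. It gives a homomorphism $T\to W''\rtimes D$ over $D$ that extends the inclusion of $W$. Hence the class of the extension becomes zero in $\mathrm H^2(D,W'')$.
\end{proof}

\paragraph{Linearization.}
Fix a finite parametrized group $\bA$ with group $G$. We apply Proposition \ref{ploc} to $H(n)\le G^{A^n}$. Let $\mathfrak a_c$ be the ideal of elements of $k\FF(n)$ whose value in $k[G^c]$ is zero at every point of $\bA^c$. An $H(n)$-module is $c$-local exactly when $\mathfrak a_c$ annihilates it. For $z\in k\FF(n)$, let $\partial_cz$ be the tuple of Fox derivatives $\partial z/\partial y$ modulo $\mathfrak a_c$, where $y$ runs over the free generators. Any cocycle $a$ on $\FF(n)$ satisfies $a(z)=\sum_y(\partial z/\partial y)\,a(y)$. So a cocycle with values in a $c$-local module factors through $\partial_c$.

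\begin{lemma}\label{lfox}
\textup{(a)} Every $\FF(n)$-equivariant homomorphism $\psi$ from $K(n)$ to a $c$-local module $W$ vanishes on the laws $f$ with $\partial_{c^*}f=0$.

\textup{(b)} $\partial_c(K(n))=\partial_c(\mathfrak a_{c^*})$.
\end{lemma}
\begin{proof}
(a) The transgression of $\psi$ becomes zero in $\mathrm H^2(H(n),W')$. By the five-term exact sequence, $\psi$ extends to a cocycle $\FF(n)\to W'$, and this factors through $\partial_{c^*}$.

(b) If $f\in K(n)$, then $f-1\in\mathfrak a_{c^*}$, which gives one inclusion. The set $\partial_c(K(n))$ is a submodule of the target of $\partial_c$; let $W$ be the quotient. It is $c$-local, and $\partial_c$ induces a cocycle $a:H(n)\to W$. By Proposition \ref{ploc}, $a(h)=hv-v$ for some $v\in W'$. An element $z\in\mathfrak a_{c^*}$ has augmentation zero and annihilates $v$. So $a(z)=0$.
\end{proof}

\begin{lemma}\label{lchief}
Put $c_0=|A|^{|A|}$. One can compute $m_0$ with the following property. If $m\ge m_0$ and $K_m(n)\ne K(n)$, then for some prime $p$ dividing $|G|$ there is a nonzero equivariant homomorphism from $K(n)$ to a $c_0$-local $\mathbb F_pH(n)$-module that vanishes on $K_m(n)$.
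\end{lemma}
\begin{proof}
Suppose that at every point of $\bA$ at least one of the words $d_1,\dots,d_q$ is trivial. Then
\begin{equation}\label{ecomm}
[y,d_1^{z_1},\dots,d_q^{z_q}]
\end{equation}
is a law, where $y,z_1,\dots,z_q$ are new group letters. We use two kinds of lists $d_1,\dots,d_q$. The first consists of the words $x_a^{-1}x_b$ with $1\le a<b\le|G|+1$. For the second, take $|I|+1$ index letters. For each pair $i_a,i_b$ of them, take one word
$$P_s(\dots,i_a,\dots)^{-1}P_s(\dots,i_b,\dots)$$
whose two factors differ only in the displayed argument. All these laws have a bounded number of variables. Let $m_0\ge|A|$ be a bound.

The group $K(n)$ is finitely generated. So there is a normal subgroup $N$ of $\FF(n)$ that is maximal subject to $K_m(n)\le N<K(n)$. Put $L=K(n)/N$, and let $C\ge N$ be the centralizer of $L$ in $\FF(n)$. If $1\ne y\in L$, the conjugates of $y$ generate $L$. So for each $d\notin C$ there is $z$ with $[y,d^z]\ne1$. Consequently, no instance of one of our lists can lie entirely outside $C$, since otherwise an instance of \eqref{ecomm} would be nontrivial in $L$. The first kind of list gives $|\FF(n)/C|\le|G|$. The second shows that $\bQ_C$ has at most $|I|$ indices. Thus $\rk C\le|A|$.

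Choose a map $\alpha:[n]\to[n]$, with image of size at most $|A|$, that preserves the values of the variables in $\bQ_C$. Then $\alpha f\equiv f\pmod C$ for all $f$. Suppose that $f$ is trivial at the points $a\alpha$, $a\in A^n$; there are at most $c_0$ of them. Then $\alpha f$ is a law in at most $|A|$ variables. So $\alpha f\in N$, and $f\in C$.

In particular $K(n)\le C$, so $L$ is abelian, and $H(n)$ acts on $L$ through at most $c_0$ coordinates. Finally, $L$ is a finitely generated abelian chief factor of exponent dividing $|G|$. Hence it is a finite elementary abelian $p$-group, with $p$ dividing $|G|$.
\end{proof}

Fix a prime $p$ dividing $|G|$, put $c=c_0^*$, and write $\bA^c=(G',I';P_1',\dots,P_l')$. Let $U$ be the free $kG'$-module on $u_0,\dots,u_l$, and let $r$ be an upper bound for the $r_s$. Define a parametrized group $\bB$ with group $U\rtimes G'$, index set $I'\times\{0,1\}^r$, and maps
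$$P_s\bigl((i_1,\eta_1),\dots,(i_{r_s},\eta_{r_s})\bigr)=\bigl(\eta_1(1)\eta_2(2)\cdots\eta_{r_s}(r_s)\,u_s,\ P_s'(i_1,\dots,i_{r_s})\bigr).$$
For $f\in\FF(X)$ and $b\in B^X$, let $(\delta f)(b)$ be the $U$-component of $f(b)$. This gives a linear map $\delta:k\FF(X)\to U^{B^X}$ that commutes with substitutions.

We have $\ker\delta=\ker\partial_c$. Indeed, if $b$ lies over the point $a$ of $\bA^c$, then
$$(\delta z)(b)=\sum_y\frac{\partial z}{\partial y}(a)\,(\delta y)(b).$$
Varying the $U$-component of $x_j$ isolates the derivative with respect to $x_j$. Now set all these components to zero, and let the $\nu$th bit of the variable $j$ be $1$ exactly when $j=j_\nu$. Then the coefficient of $u_s$ is the derivative with respect to $P_s(i_{j_1},\dots,i_{j_{r_s}})$.

The map $\delta$ is a homomorphism on the group $K(X)$ of laws of $\bA$. Hence
$$\cK^{(p)}(X)=\delta(K(X))$$
is a linear clonoid over $\bB$.

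\begin{proposition}\label{plin}
If $K=K_m$, then $\cK^{(p)}=\cK^{(p)}_{m+1}$ for every prime $p$ dividing $|G|$. Conversely, if $m\ge m_0$ and $\cK^{(p)}=\cK^{(p)}_m$ for all these primes, then $K=K_m$.
\end{proposition}
\begin{proof}
The group $K_m(n)$ is generated by the instances of the laws $x_{m+1}^{-1}fx_{m+1}$ with $f\in K(m)$. This proves the first assertion.

For the second, suppose $K_m(n)\ne K(n)$, and take a prime $p$ and a homomorphism $\psi\ne0$ from Lemma \ref{lchief}. By hypothesis $\delta(K(n))=\delta(K_m(n))$. By Lemma \ref{lfox}(a), $\psi$ factors through $\delta$. Since $\psi$ vanishes on $K_m(n)$, it is zero, a contradiction.
\end{proof}

\paragraph{Computing in all arities at once.}
Here we retain only the substitutions given by maps $[m]\to[n]$. A $\bB$-system $F$ is then a covariant functor on nonempty finite sets, and its dual $F^*$ is contravariant. For a finite nonempty alphabet $C$, let $\Phi_C(n)$ be the $k$-space with basis $C^n$, on which $\alpha:[m]\to[n]$ acts by $w\mapsto w\alpha$. These functors are representable, hence projective. A finite direct sum of them is called \emph{free}. We regard the alphabets of its summands as disjoint, and we call $n$ the \emph{degree} of an element of $\Phi(n)$.

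Call a covariant functor $F$ \emph{effective} if its spaces and maps can be computed and we are given an explicit presentation $\Phi'\to\Phi\to F^*\to0$ by free functors. The functor $n\mapsto U^{C^n}$ is effective. So is the functor $\Lambda$ for which $\Lambda(n)$ has basis $[n]$. Indeed, $\Phi_{\{0,1\}}(n)$ has the subsets of $[n]$ as a basis, and $\Lambda^*$ is its quotient by the relation $[S\sqcup S']=[S]+[S']$, which has degree $3$.

\begin{lemma}\label{lgb}
Every subfunctor of a free functor is finitely generated. Direct sums and tensor products of effective functors are effective, as are kernels, cokernels and images of computable natural maps between them. Presentations for all of these can be computed. For an effective functor $F$ and an integer $\rho$, one can decide whether $F=0$ and whether $\gr F>\rho$.
\end{lemma}
\begin{proof}
Call a surjection $\alpha:[m]\to[n]$ \emph{ordered} if $\min\alpha^{-1}(1)<\dots<\min\alpha^{-1}(n)$. The words $w\alpha$ with $\alpha$ ordered are the \emph{multiples} of $w=w_1\cdots w_n$. They form the regular language
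$$w_1\{w_1\}^*w_2\{w_1,w_2\}^*\cdots w_n\{w_1,\dots,w_n\}^*.$$
Divisibility is a well-quasi-order. To see this, fix the order of first occurrences of the letters and apply Higman's lemma to the segments following these occurrences. Order the words of each degree in a free functor $\Phi$ first by summand and then lexicographically. Ordered surjections preserve this order strictly.

Let $\cN\subseteq\Phi$ be a subfunctor. Call $r$ \emph{good} if the leading word of every nonzero element of $\cN$ is a multiple of the leading word of an element of $\cN$ of degree at most $r$. All large $r$ are good. By division, the elements of degree at most a good $r$ generate $\cN$.

Suppose we know generators of $\cN$ of degree at most $r$. We claim that $r$ is good provided the condition holds in degrees at most $r^2$. Every map is an ordered surjection followed by an injection. So $\cN$ is spanned by the elements $g\alpha$ with $g\in\cN$ of degree at most $r$ and $\alpha$ ordered.

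Let $g\alpha$ and $g'\alpha'$ have the same leading term, with leading word $\mu$. Intersecting the kernels of $\alpha$ and $\alpha'$, write $\alpha=\alpha_0\beta$ and $\alpha'=\alpha_0'\beta$, where all maps are ordered and the target of $\beta$ has at most $r^2$ elements. Apply division to $g\alpha_0-g'\alpha_0'$, and then apply $\beta$. This expresses $g\alpha-g'\alpha'$ through spanning elements whose leading words are smaller than $\mu$. Repeating this, we remove all cancellation of the greatest leading word from any expression for an element of $\cN$. The claim follows, and a good $r$ can be found by search.

Given $\varphi:\Phi\to\Phi'$, apply this to its graph in $\Phi'\oplus\Phi$, taking the words of $\Phi'$ to be greater than those of $\Phi$. The elements of degree at most a good $r$ whose leading words lie in $\Phi$ generate $\ker\varphi$. Thus syzygies can be computed. By projectivity, maps of finitely presented functors lift to their presentations, so presentations of kernels, cokernels and images can be computed as well. For tensor products use $\Phi_C\otimes\Phi_{C'}=\Phi_{C\times C'}$ and right exactness.

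If $F^*=\Phi/\cN$, then $\dim F(n)$ counts the words of length $n$ that are not leading words of $\cN$. These form a regular language for which we can compute an automaton. So we can test it for emptiness. If it is nonempty, $\gr F$ is the spectral radius of a trim deterministic automaton, and this algebraic number can be compared with $\rho$.
\end{proof}

For a finite parametrized group $\bC$, let $\cR_\bC(n)$ be the image of $k\FF(n)$ in the algebra $(kG_C)^{C^n}$.

\begin{lemma}\label{lalg}
The functor $\cR=\cR_\bC$ is effective, and a presentation can be computed from $\bC$.
\end{lemma}
\begin{proof}
Let $\cR^r(n)$ consist of all $f\in(kG_C)^{C^n}$ such that $\alpha f\in\cR(r)$ for every $\alpha:[n]\to[r]$. This is an algebra containing $\cR(n)$. The functor $\cR^r$ is effective, its relations being the annihilator of $\cR(r)$. By Lemma \ref{lgb} the annihilator of $\cR$ is finitely generated, so $\cR^r=\cR$ for all large $r$. We need to recognize such an $r$.

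Let $V(n)$ be the space with basis the free generators $y$ of $\FF(n)$. It is a direct sum of tensor powers of $\Lambda(n)$. By Lemma \ref{lgb} we can decide whether the complex
\begin{equation}\label{ebar}
\cR^r\otimes V\otimes\cR^r\longrightarrow\cR^r\otimes\cR^r\longrightarrow\cR^r
\end{equation}
is exact. Here the first map is $a\otimes y\otimes b\mapsto ay\otimes b-a\otimes yb$, and the second is multiplication. Put $R=\cR(n)$ and $R'=\cR^r(n)$. The images of the $y$ generate the algebra $R$, so exactness at $n$ means that $R'\otimes_RR'\to R'$ is bijective. This holds if $R=R'$. We prove the converse for $r\ge|C|^2$.

For two points $a,b\in C^n$, there is a map $\alpha:[n]\to[n]$ that factors through $[r]$ and satisfies $a\alpha=a$ and $b\alpha=b$. So $R$ and $R'$ have the same projection to any two coordinates. Every maximal ideal of $R'$ is prime and therefore contains the kernel of a coordinate projection. Hence $R$ maps onto the quotient of $R'$ by the intersection of any two maximal ideals. By the Chinese remainder theorem, $R$ maps onto $R'/J'$, where $J'$ is the radical of $R'$.

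If $R'\otimes_RR'\to R'$ is bijective, then $R'\otimes_R(R'/R)=0$. Hence $(R'/J')\otimes_R(R'/R)=0$, that is, $R'/R=(R\cap J')(R'/R)$. The ideal $R\cap J'$ is nilpotent, so $R'=R$. It remains to search for $r\ge|C|^2$ that makes \eqref{ebar} exact.
\end{proof}

\begin{proposition}\label{peff}
The systems $\cK^{(p)}/\cK^{(p)}_m$ are effective. Their presentations and their ranks can be computed from $\bA$, $p$ and $m$.
\end{proposition}
\begin{proof}
Write $\cK=\cK^{(p)}$ and put $\bC=\bB\times\bA^{c^*}$. The map $\delta$ factors through $\cR_\bC$. By Lemma \ref{lfox}(b), $\cK$ is the image under $\delta$ of the kernel of $\cR_\bC\to\cR_{\bA^{c^*}}$. So $\cK$ is effective by Lemmas \ref{lgb} and \ref{lalg}.

Substituting terms $(h_1,i_{j_1}),\dots,(h_m,i_{j_m})$ into elements of $\cK(m)$, and extending multilinearly, gives a natural map
$$\cK(m)\otimes\bigl(\cR_\bB(n)\otimes\Lambda(n)\bigr)^{\otimes m}\longrightarrow\cK(n).$$
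It is well defined because the value of the result at $b\in B^n$ is multilinear in the elements $h_\nu(b)\in kG_B$. Its image is $\cK_m(n)$. Hence $F=\cK/\cK_m$ is effective.

Let $F^*$ be generated in degrees at most $r$. We show that the maximum defining $\rk F$ is attained with $|Y|\le|G_B|$ and $|X|\le r$; it can then be computed.

Let $M$ be a composition factor of $F(X\sqcup Y)$. The group $N(M)$ has index at most $|G_B|$ and is an intersection of kernels, one for each $y\in Y$. So a nonempty subset $Y_0$ of size at most $|G_B|$ gives the same intersection. The restriction of $M$ to the direct factor $H(X)^{Y_0}$ is a multiple of one simple module $M_0$, and $N(M_0)=N(M)$. Move the variables of $Y\setminus Y_0$ into $X$. Some composition factor $M'$ for the new pair of sets has $M_0$ as a composition factor of its restriction. Then $N(M')\cap\FF(X)\le N(M)$, and $\rk N(M')\ge\rk N(M)$ by (R1) and (R2).

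Next, the maps $X\sqcup Y\to[r]$ together induce an embedding of $F(X\sqcup Y)$ in a power of $F(r)$. Each of them factors through $X'\sqcup Y$ for a surjection $X\to X'$ with $|X'|\le r$. So every composition factor of $F(X\sqcup Y)$ is inflated from a composition factor of some $F(X'\sqcup Y)$. Inflation does not change $\bQ_{N(M)}$.
\end{proof}

\paragraph{Growth and rank.}
In the rest of this section $F$ is a nonzero $\bB$-system, $\rho=\rk F$, and $H(X)$ refers to $\bB$. An idempotent of a finite-dimensional algebra is \emph{of type $M$} if it annihilates every simple module not isomorphic to $M$. Recall that an idempotent annihilates a module exactly when it annihilates all its composition factors.

\begin{lemma}\label{ljoin}
Let $\Gamma=H(X)^Y$, and let $\eps_1,\dots,\eps_q\in k\Gamma$ be idempotents of types $M_1,\dots,M_q$. If $\eps_1a_1\eps_2\cdots a_{q-1}\eps_q$ does not annihilate $F(X\sqcup Y)$ for some $a_\nu\in k\Gamma$, then
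$$\rk\bigl(N(M_1)\cap\dots\cap N(M_q)\bigr)\le\rho.$$
\end{lemma}
\begin{proof}
We may assume $a_\nu\in\Gamma$. Take copies $Y_1=Y,Y_2,\dots,Y_q$ of $Y$. For $f\in F(X\sqcup Y)$, let $f'\in F(X\sqcup Y_1\sqcup\dots\sqcup Y_q)$ be obtained by the substitution
$$x_y\mapsto x_{y_1}(a_1)_y\,x_{y_2}\cdots(a_{q-1})_y\,x_{y_q}\qquad(y\in Y).$$
Act on $f'$ by $(g_1,\dots,g_q)\in\Gamma^q$, and then replace each variable $y_\nu$ with $\nu\ge2$ by the term $(1,i_y)$. The result is $g_1a_1g_2\cdots a_{q-1}g_qf$. By linearity, the idempotent $\eps_1\otimes\dots\otimes\eps_q$ does not annihilate $F(X\sqcup Y_1\sqcup\dots\sqcup Y_q)$. So it acts nontrivially on some composition factor $M$.

The restriction of $M$ to the $\nu$th direct factor $\Gamma$ is a multiple of one simple module, which must be $M_\nu$. Hence $N(M)=\bigcap_\nu N(M_\nu)$.
\end{proof}

\begin{proposition}\label{pupper}
If $F$ is finitely generated, then $\gr F\le\rk F$.
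\end{proposition}
\begin{proof}
Let $F=F_m$, $|X|=n$, $|Y|=m$ and $\Gamma=H(X)^Y$. Let $R$ be the image of $k\Gamma$ in the endomorphism algebra of $F(X\sqcup Y)$. Any substitution $y\mapsto(h_y,i_{j(y)})$ from $Y$ to $X$ can be performed in three steps: substitute $y\mapsto(x_y,i_{j(y)})$, act by $(h_y)\in\Gamma$, and replace all $y\in Y$ by a fixed term $(1,i_{j_0})$. Hence
$$\dim F(n)\le n^m\dim F(m)\dim R.$$

By the Wedderburn--Malcev theorem, $k\Gamma=R_0\oplus J$, where $R_0$ is a semisimple subalgebra and $J$ is the radical. On each summand of \eqref{esum}, $k\Gamma$ acts through an algebra of dimension at most $d=|G_B|^m$. So $J^d$ maps to zero in $R$. The algebra $k\Gamma$ has a generating set of size polynomial in $n$. Let $\Theta$ be the set of $J$-components of these generators. Then $R$ is spanned by the images of products
$$r_1a_1r_2\cdots a_{q-1}r_q\qquad(q\le d,\ a_\nu\in\Theta),$$
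where $r_\nu$ belongs to a fixed basis of the simple component of $R_0$ corresponding to a simple module $M_\nu$.

If such a product has nonzero image, then $N=\bigcap_\nu N(M_\nu)$ has rank at most $\rho$ by Lemma \ref{ljoin}. There are only $O(\rho^n)$ such subgroups $N$. Indeed, each is the kernel of evaluation at a point of $Q^n$, for one of finitely many parametrized groups $\bQ$ with $|Q|\le\rho$. Given $N$, all the $M_\nu$ are modules over the group $(\FF(X)/N)^Y$, whose order is at most $\rho^m$. So there are at most $\rho^m$ choices for each $r_\nu$. Thus $\dim R$ is at most $\rho^n$ times a polynomial in $n$.
\end{proof}

\begin{proposition}\label{plower}
If $\rk(F/F_m)=\rk F$ for all $m$, then $\gr F>\rk F$.
\end{proposition}
\begin{proof}
\textit{Step 1: a common simple module.} For each $m$ take a composition factor $M$ that realizes the rank $\rho$ of $F/F_m$. As in the proof of Proposition \ref{peff}, we may assume $|Y|\le|G_B|$. By (R3), a set $Z$ of at most $\rho$ variables generates $\bQ_{N(M)}$. The restriction $M_0$ of $M$ to $H(Z)^Y$ is simple, and $\rk N(M_0)=\rho$. Up to renaming there are finitely many triples $(Z,Y,M_0)$, so one of them occurs for arbitrarily large $m$. Fix it.

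Put $\bQ=\bQ_{N(M_0)}$. Choose an idempotent $\eps\in k[H(Z)^Y]$ of type $M_0$ with $\eps M_0\ne0$. For a finite set $X$ of further variables, possibly empty, put
$$V(X)=\eps F(Z\sqcup X\sqcup Y),\qquad R_X=k[H(Z\sqcup X)^Y].$$
By our choice, no $F_m$ contains all the spaces $V(X)$.

\textit{Step 2: decomposition by colourings.} A \emph{colouring} is a map $\chi:X\to Q$. Together with the canonical values of $Z$, it defines an evaluation of $\FF(Z\sqcup X)$ onto $G_Q$. Let $M_\chi$ be the pullback of $M_0$ along this evaluation. Then $N(M_\chi)$ is its kernel. Since $Z$ generates $\bQ$, this kernel determines $\chi$. By (R1), distinct colourings therefore satisfy
\begin{equation}\label{ebig}
\rk\bigl(N(M_\chi)\cap N(M_{\chi'})\bigr)>\rho.
\end{equation}

Let $M$ be a composition factor of the $R_X$-module $F(Z\sqcup X\sqcup Y)$ with $\eps M\ne0$. Its restriction to $H(Z)^Y$ has $M_0$ as a composition factor, so $N(M)\cap\FF(Z)\le N(M_0)$. Since $\rk N(M)\le\rho$, facts (R1) and (R2) show that this inclusion is an equality and that $Z$ generates $\bQ_{N(M)}=\bQ$. Hence $M=M_\chi$ for some $\chi$.

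Write $\eps$ as a sum of orthogonal idempotents of $R_X$, one of each type, and let $\eps_\chi$ be the summand of type $M_\chi$. The other summands annihilate $F(Z\sqcup X\sqcup Y)$. Thus
$$V(X)=\bigoplus_\chi V(X,\chi),\qquad V(X,\chi)=\eps_\chi V(X).$$
By \eqref{ebig} and Lemma \ref{ljoin}, $\eps_\chi R_X\eps_{\chi'}$ acts as zero for $\chi\ne\chi'$. So $V(X,\chi)$ is a module over $\eps R_X\eps$, and all its composition factors are isomorphic to $\eps M_\chi$.

\textit{Step 3: coloured substitutions.} Let $\sigma$ fix $Z$ and $Y$ and send the variables of $X$ to terms over $Z\sqcup X'$. It induces a homomorphism $R_X\to R_{X'}$ that fixes $\eps$, and $\sigma(af)=\sigma(a)\sigma(f)$. A colouring $\chi'$ of $X'$ gives a colouring $\chi'\sigma$ of $X$, and $M_{\chi'}$ pulls back to $M_{\chi'\sigma}$. If $\chi\ne\chi'\sigma$, the idempotent $\sigma(\eps_\chi)\in\eps R_{X'}\eps$ therefore annihilates $V(X',\chi')$. Consequently
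$$\sigma V(X,\chi)\subseteq\bigoplus_{\chi'\sigma=\chi}V(X',\chi').$$
Let $\sigma_{\chi'}:V(X,\chi'\sigma)\to V(X',\chi')$ be $\sigma$ followed by $\eps_{\chi'}$. The last inclusion shows that these maps respect composition of substitutions.

\textit{Step 4: cross effects.} For each $q\in Q$ fix a term $t_q$ over $Z$ with value $q$. Given $(X,\chi)$ and $j\in X$, the substitution $j\mapsto t_{\chi(j)}$, which fixes the other variables, preserves $\chi$. By Step 3 these substitutions induce commuting idempotent operators $\pi_j$ on $V(X,\chi)$. Hence
$$V(X,\chi)=\bigoplus_{S\subseteq X}V^S(X,\chi),$$
where $\pi_j$ acts on $V^S(X,\chi)$ as $0$ for $j\in S$ and as $1$ for $j\notin S$.

Consider the inclusion $S\to X$ and the substitution from $X$ to $S$ that sends each $j\notin S$ to $t_{\chi(j)}$. Both commute with the $\pi_j$, $j\in S$, and their composites induce the identity and $\prod_{j\notin S}\pi_j$. So the inclusion induces an isomorphism
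$$V^S(S,\chi|_S)\cong V^S(X,\chi).$$
The subsystem $F_m$ is closed under substitutions, and hence under the $\eps_\chi$. If $V^S(S,\chi)$ were zero whenever $|S|>d$, then all the $V(X)$ would lie in $F_m$ for $m=|Z|+|Y|+d$, contrary to Step 1. So for arbitrarily large $s$ there is a coloured set $(S,\chi_0)$ with $|S|=s$ and $V^S(S,\chi_0)\ne0$.

\textit{Step 5: counting.} Let $|X|=n=2s\rho$. At least $\rho^n/(n+1)^\rho$ colourings of $X$ use each of the $\rho$ colours exactly $2s$ times. Suppose $\chi_0$ uses the colour $q$ exactly $s_q$ times. Then each of these colourings has
$$\prod_{q\in Q}\binom{2s}{s_q}\ge\prod_{q\in Q}2^{s_q}=2^s$$
coloured subsets isomorphic to $(S,\chi_0)$. Each such subset contributes a nonzero summand. Therefore
$$\dim F(n+|Z|+|Y|)\ge 2^{n/(2\rho)}\rho^n/(n+1)^\rho$$
for infinitely many $n$, and $\gr F\ge2^{1/(2\rho)}\rho>\rho$.
\end{proof}

\section{The proof of the main results}

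\begin{proof}[Proof of Theorem \ref{t2}]
Let $\bA$ be a finite parametrized group with group $G$. For each prime $p$ dividing $|G|$, run the following procedure. For $m=1,2,\dots$ form the system $F^{(m)}=\cK^{(p)}/\cK^{(p)}_m$, and stop as soon as one of these conditions holds:
\begin{enumerate}
\item[(i)] $F^{(m)}=0$;
\item[(ii)] $\gr F^{(m)}>\rk F^{(m)}$.
\end{enumerate}
Both can be tested, by Lemma \ref{lgb} and Proposition \ref{peff}.

The procedure stops. Indeed, suppose that (i) never holds. Each $F^{(m+1)}$ is a quotient of $F^{(m)}$, so the positive integers $\rk F^{(m)}$ do not increase. They are therefore constant from some $m_1$ on. For $F=F^{(m_1)}$ we have $F/F_m=F^{(\max(m,m_1))}$. By Proposition \ref{plower}, condition (ii) holds at $m_1$.

Suppose that for some prime the procedure stops at (ii). By Proposition \ref{pupper}, $F^{(m)}$ is not finitely generated, and so neither is $\cK^{(p)}$. By Proposition \ref{plin}, $\bA$ is not finitely based.

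Otherwise it stops at (i) for every prime. Let $m$ be the maximum of $m_0$ and the stopping values. By Proposition \ref{plin} we have $K=K_m$, and a finite generating set of $K(m)$ is a basis of the laws of $\bA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Construct $\bA$ from $S$ as in Proposition \ref{psemi}, and apply the algorithm of Theorem \ref{t2}. Its answer for $\bA$ is also the answer for $S$. If the answer is positive, we obtain $m$ with $K=K_m$, and the identities of $S$ in $2m+2|S|$ variables form a basis. These identities follow from the multiplication table of the free semigroup of that rank in the variety generated by $S$. This semigroup is finite and can be computed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Finite simple semigroups are covered by Theorem \ref{t1}. Let $S$ be a finite normal band of groups with at least two completely simple components, and let $S_0$ be the direct product of these components. It suffices to show that $S$ is finitely based if and only if $S_0$ is.

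Let $e$ be a common exponent of the subgroups of $S$. The normal bands of groups of exponent dividing $e$ are defined by the identities
\begin{equation}\label{enbg}
x=x^{e+1},\qquad(axyb)^e=(ayxb)^e,
\end{equation}
and each of them is a subdirect product of its components, possibly with zeros adjoined (see \cite[Theorem 3 and its proof]{Kub}). Call an identity \emph{regular} if its two sides contain the same letters. A regular identity thus holds in a normal band of groups exactly when it holds in all the components. Every identity of $S$ is regular, because $S$ maps onto a nontrivial semilattice. In completely simple semigroups of exponent dividing $e$, any identity $u=v$ is equivalent to the regular identity $u(uvu)^e=v(vuv)^e$.

Hence the regular forms of a basis of $S_0$, together with \eqref{enbg}, form a basis of $S$. Conversely, a basis of $S$ together with $(xyx)^e=x^e$ is a basis of $S_0$.
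\end{proof}

\end{document}
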